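\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newenvironment{proof}{\noindent\textbf{Proof}. }{\hfill$\square$\medskip}

\title{Courant-sharp Neumann and Robin eigenvalues for the equilateral triangle, and Neumann eigenvalues for the hemiequilateral triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'erard and Helffer proved that the Courant-sharp Dirichlet eigenvalues of the equilateral triangle are $\lambda_1,\lambda_2,\lambda_4$. We obtain the same list for the Neumann condition, and for the Robin condition when the parameter is close to $0$ or to $+\infty$. The list does not hold for all real parameters: $\lambda_5$ is Courant-sharp when the parameter is sufficiently negative. We also prove that the Courant-sharp Neumann eigenvalues of the hemiequilateral triangle are $\lambda_1,\lambda_2,\lambda_3$.
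\end{abstract}

\section{Introduction}

Let $\cT$ be the equilateral triangle with sides of length $1$. For $h\in(-\infty,+\infty]$, let $\lambda_1(h)<\lambda_2(h)\le\cdots$ be the eigenvalues of the problem
$$-\Delta u=\lambda u\ \text{ in }\cT,\qquad \partial_nu+hu=0\ \text{ on }\partial\cT ,$$
where $n$ is the outer normal. The values $h=0$ and $h=\infty$ give the Neumann and Dirichlet conditions. By Courant's theorem, the number $\nu(u)$ of nodal domains of an eigenfunction $u$ for $\lambda_k$ is at most $k$. The eigenvalue $\lambda_k$ is \emph{Courant-sharp} if $\nu(u)=k$ for some such $u$; this forces $\lambda_{k-1}<\lambda_k$. Call $\cC(h)$ the set of these indices $k$. It always contains $1$ and $2$.

B\'erard and Helffer \cite[Theorem~1.2]{BH} proved that $\cC(\infty)=\{1,2,4\}$. We extend their classification as follows.

\begin{theorem}\label{TN}
The Courant-sharp Neumann eigenvalues of the equilateral triangle are exactly $\lambda_1,\lambda_2,\lambda_4$.
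\end{theorem}

\begin{theorem}\label{TR}
There exist $h_0,h_1,h_2>0$ such that
\begin{enumerate}
\item $\cC(h)=\{1,2,4\}$ if $|h|<h_0$ or $h>h_1$;
\item $5\in\cC(h)$ if $h<-h_2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{TH}
The Courant-sharp Neumann eigenvalues of the hemiequilateral triangle (with angles $30$, $60$, $90$ degrees) are exactly $\lambda_1,\lambda_2,\lambda_3$.
\end{theorem}

Three triangles are alcoves of root systems. Their Dirichlet problems are treated in \cite{BH}. The Neumann problem for the right-angled isosceles triangle was solved by Band, Bersudsky and Fajman \cite{BBF}, with a folding argument which uses the fact that this triangle is a $2$-rep-tile. To our knowledge the other two Neumann problems were open, and Theorems~\ref{TN} and \ref{TH} complete the list. For the square, see \cite{Pl} (Dirichlet), \cite{HPS} (Neumann) and \cite{GH} (Robin). We do not determine $\cC(h)$ for intermediate values of $h$; see Section~\ref{SE}.

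We start from Pleijel's method \cite{Pl}. Nodal domains which touch the boundary are counted by means of the boundary zeros, as in \cite{Pol,HPS}. In the hardest remaining eigenspaces of $\cT$, we do not describe the nodal sets as \cite{BH} does. We map them to algebraic curves by Koornwinder's change of variables \cite{Koo}, and apply Harnack's theorem. Leydold \cite{Ley} used real algebraic curves in a similar way for spherical harmonics.

Section~\ref{SG} fixes the notation. In Section~\ref{SP} we reduce Theorem~\ref{TN} to five eigenspaces, which are examined in Section~\ref{SF}. Theorems~\ref{TH} and \ref{TR} are proved in Sections~\ref{SH} and \ref{SR}. All numerical checks can be made by hand.

\section{The geometric framework}\label{SG}

\subsection{Eigenvalues and eigenfunctions}

The vertices of $\cT$ are $O=(0,0)$, $A=(1,0)$ and $B=(\frac12,\frac{\sqrt3}2)$, and its centroid is $F_C$. The hemiequilateral triangle $\cH$ is the half of $\cT$ which contains $A$ and is bounded by the median from $O$. Put
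$$\epsilon_1=(\tfrac23,0),\quad \epsilon_2=(-\tfrac13,\tfrac1{\sqrt3}),\quad \epsilon_3=(-\tfrac13,-\tfrac1{\sqrt3}),\qquad e_l(p)=\exp(2i\pi\langle p,\epsilon_l\rangle).$$
Then $e_1e_2e_3=1$, and the reflections in the sides of $\cT$ permute the $e_l$. By \cite{Ber}, the functions
$$E_{m,n}=\sum_{l\ne l'}e_l^{\,m}e_{l'}^{-n},\qquad m,n\ge0,$$
form a complete set of Neumann eigenfunctions of $\cT$, with eigenvalues
$$\lambda=\tfrac{16\pi^2}9\,q,\qquad q=m^2+mn+n^2 .$$
We call $q$ the \emph{normalized eigenvalue}. The reflection in the median from $O$ sends $E_{m,n}$ to $\overline{E_{m,n}}=E_{n,m}$. Hence the functions $C_{m,n}=\re E_{m,n}$, $m\ge n\ge0$, form a complete set of Neumann eigenfunctions of $\cH$. When we speak of the \emph{pair} $(m,n)$ of an eigenvalue, we take $m\ge n$.

The boundary $\partial\cT$ is parametrized by $t\in\R/2\pi\Z$, with $\{e_l\}=\{e^{2it},e^{-it},e^{-it}\}$. The part $0\le t\le\pi$ consists of two sides of $\cH$. The third side, the median, is given by $\{e_l\}=\{e^{it},1,e^{-it}\}$, $0\le t\le\pi$. We have
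\begin{align}
E_{m,n}&=2\big(e^{i(2m+n)t}+e^{-i(m+2n)t}+e^{-i(m-n)t}\big)&&\text{on }\partial\cT,\label{side}\\
E_{m,n}&=2\big(\cos(m+n)t+\cos mt+\cos nt\big)&&\text{on the median.}\label{med}
\end{align}
Note that $2m+n\le2\sqrt q$ and $m+n\le2\sqrt{q/3}$. By uniqueness in the Cauchy problem, a Neumann eigenfunction cannot vanish identically on a side.

\subsection{The deltoid}

Let $z=e_1+e_2+e_3$, so that the $e_l$ are the roots of $X^3-zX^2+\bar zX-1$. The map $z$ is a homeomorphism from $\overline\cT$ onto the closed region bounded by the deltoid $d(t)=e^{2it}+2e^{-it}$, and a diffeomorphism in the interior \cite{Koo}. It sends $F_C$ to $0$. The rotations of $\cT$ become the multiplications by cube roots of unity. The reflections in the medians become the reflections in the three lines $\{z^3\in\R\}$. Since
\begin{equation}\label{delt}
|d|^2=5+4\cos3t,\qquad \im(\bar d\,d')=-2(1-\cos3t),
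\end{equation}
the argument of $d$ is strictly monotone. It makes one turn, and the region is star-shaped.

With $p_m=\sum e_l^m$ we have $E_{m,n}=p_m\bar p_n-p_{m-n}$ for $m\ge n$. As $p_2=z^2-2\bar z$ and $p_3=z^3-3|z|^2+3$, this gives
\begin{equation}\label{poly}
\begin{aligned}
E_{1,1}&=|z|^2-3,\\
E_{2,1}&=z(|z|^2-1)-2\bar z^2,\\
E_{3,1}&=z^2(|z|^2-1)-\bar z(3|z|^2-5),\\
E_{3,2}&=z(|z|^4+6|z|^2-7)-2z^4-3\bar z^2(|z|^2-1).
\end{aligned}
\end{equation}

\subsection{Euler's formula}

Let $u$ be a Neumann eigenfunction of $\cT$ or $\cH$. It is defined on the whole plane, and near a zero of order $\ell$ its nodal set consists of $\ell$ smooth arcs crossing at equal angles. In the open triangle, the nodal set is thus a union of $c$ closed immersed curves and of immersed arcs having, in total, $e$ ends on the boundary. Euler's formula gives
\begin{equation}\label{euler}
\nu(u)\le1+\frac e2+c+\sum_p(\ell_p-1),
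\end{equation}
where $p$ runs over the interior singular zeros and $\ell_p$ is the order of $p$. By reflection, at most $\ell$ arcs end at a boundary zero of order $\ell$. Hence $e$ is at most the number of zeros of $u$ along the boundary, counted with multiplicity.

\section{Pleijel's approach for Neumann eigenvalues}\label{SP}

Let $N_\cT(q)$ and $N_\cH(q)$ count the normalized eigenvalues strictly less than $q$. The \emph{index} of the eigenvalue $q$ is $k=N(q)+1$.

\begin{lemma}\label{count}
For $q>0$,
$$N_\cT(q)\ge\frac{\pi q}{3\sqrt3}+\frac{\sqrt q}2-\frac3{16},\qquad N_\cH(q)\ge\frac12\Big(N_\cT(q)+\sqrt{q/3}\Big).$$
\end{lemma}

\begin{proof}
Let $f(y)=\sqrt{q-3y^2/4}-y/2$ for $0\le y\le\sqrt q$, and $f=0$ beyond. Then $N_\cT(q)\ge\sum_{n\ge0}f(n)$, and $\int_0^\infty f=\pi q/(3\sqrt3)$. On $[0,\sqrt q]$, the derivative $f'$ decreases from $-\frac12$ to $-2$. So the negative part of the measure $f''$ has mass $\frac32$, and the trapezoidal rule gives
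$$\int_0^\infty f-\sum_{n\ge0}f(n)+\frac{f(0)}2=-\frac12\int_0^\infty\{y\}(1-\{y\})f''\le\frac3{16}.$$
Finally, $2N_\cH-N_\cT$ is the number of integers $m\ge0$ with $3m^2<q$.
\end{proof}

Let $j=2.404825\ldots$ be the first zero of the Bessel function $J_0$. For a set $\Omega$, put $a(\Omega)=\lambda|\Omega|/(\pi j^2)$. Then $a(\cT)=\gamma q$ and $a(\cH)=\gamma q/2$, where
$$\gamma=\frac{4\pi}{3\sqrt3\,j^2}<0.41818 .$$
In the next lemma, nodal domains are taken in the closed triangle, which does not change their number.

\begin{lemma}\label{area}
Let $\cD$ be $\cT$ or $\cH$. Let $u$ be a Neumann eigenfunction with $\lambda>0$, having $Z$ distinct zeros on $\partial\cD$. Then
\begin{equation}\label{FK}
\nu(u)\le a(\cD)+\frac Z2+1 .
\end{equation}
If a nodal domain $\Omega_0$ meets two sides without containing their common vertex, one may subtract $a(\Omega_0)$ from the right-hand side.
\end{lemma}

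\begin{proof}
The zeros cut $\partial\cD$ into $Z$ open arcs. For a nodal domain $\Omega$, let $b(\Omega)$ be the number of these arcs which it contains, and set
$$w(\Omega)=\frac{b(\Omega)}2+\sum_{V\in\Omega}\Big(\frac12-\frac{\alpha_V}{2\pi}\Big),$$
where $V$ runs over the vertices and $\alpha_V$ is the angle at $V$. Then $\sum_\Omega w(\Omega)\le Z/2+1$. It suffices to show that $a(\Omega)+w(\Omega)\ge1$ for each $\Omega$, and that $w(\Omega_0)\ge1$.

By the Faber--Krahn inequality, a bounded nodal domain of $u$ in the plane has $a\ge1$. This settles the case where $\Omega$ misses $\partial\cD$. If $\Omega$ contains one arc and no vertex, we reflect it in a side and get $a(\Omega)\ge\frac12$. If it contains one arc and exactly one vertex $V$, we take its $2\pi/\alpha_V$ reflected copies around $V$ and get $a(\Omega)\ge\alpha_V/2\pi$. In the remaining cases, $\Omega$ contains two arcs, or one arc and two vertices, or the whole boundary. Then $w(\Omega)\ge1$. The domain $\Omega_0$ falls under these last cases.
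\end{proof}

We now take $\cD=\cT$. By \eqref{side}, $Z\le2\max(2m+n)\le4\sqrt q$, the maximum being over the pairs of the eigenvalue. If it is Courant-sharp, Lemmas~\ref{count} and \ref{area} give
$$0.18641\,q-\tfrac32\sqrt q-\tfrac3{16}\le0,$$
hence $q<67$. If the only pair is $(m,0)$, the restriction of $u$ to $\partial\cT$ is of the form $\re(c\,d(mt))$, and \eqref{delt} gives the better value $Z=2m$. The result is displayed in the middle part of Table~\ref{tab}, which proves the following lemma.

\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c||c|c|c||c|c|c|}
\hline
&&\multicolumn{3}{c||}{$\cT$}&\multicolumn{3}{c|}{$\cH$}\\
$q$&pairs&$k$&$Z\le$&$\nu\le$&$k$&$Z\le$&$\nu\le$\\\hline
4&(2,0)&5&4&4&4&4&3\\
7&(2,1)&7&10&\textbf{8}&5&6&\textbf{5}\\
9&(3,0)&9&6&7&6&6&5\\
12&(2,2)&11&12&\textbf{12}&7&8&\textbf{7}\\
13&(3,1)&12&14&\textbf{13}&8&8&7\\
16&(4,0)&14&8&11&9&8&8\\
19&(3,2)&16&16&\textbf{16}&10&8&8\\
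21&(4,1)&18&18&\textbf{18}&11&12&\textbf{11}\\
25&(5,0)&20&10&16&12&10&11\\
27&(3,3)&22&18&21&13&12&12\\
28&(4,2)&23&20&22&14&12&12\\
31&(5,1)&25&22&24&15&12&13\\
36&(6,0)&27&12&22&16&12&14\\
37&(4,3)&29&22&27&17&14&15\\
39&(5,2)&31&24&29&18&14&16\\
43&(6,1)&33&26&31&19&14&16\\
48&(4,4)&35&24&33&20&16&19\\
49&(7,0), (5,3)&36&28&35&21&22&\textbf{22}\\
52&(6,2)&40&28&36&23&16&19\\
57&(7,1)&42&30&39&24&14&19\\
61&(5,4)&44&28&40&25&18&22\\
63&(6,3)&46&30&42&26&18&23\\
64&(8,0)&48&16&35&27&16&22\\
67&(7,2)&50&32&45&28&18&24\\\hline
\end{tabular}
\caption{All normalized eigenvalues with $3<q<73$. The bound on $\nu$ is the integer part of \eqref{FK}. It is in bold when it is at least the index $k$. The columns for $\cH$ are explained in Section~\ref{SH}.}\label{tab}
\end{table}

\begin{lemma}\label{red}
If a Neumann eigenvalue $\lambda_k$ of $\cT$ is Courant-sharp, then
$$k\in\{1,2,4,7,11,12,16,18\}.$$
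\end{lemma}

The eigenfunction for $\lambda_4$ is $E_{1,1}=|z|^2-3$. By \eqref{delt}, it has one positive domain at each vertex, and one negative domain which meets the three sides. Hence $\lambda_4$ is Courant-sharp.

\section{The five remaining eigenspaces}\label{SF}

In each of them, $u$ is a multiple of $\re(cE_{m,n})$ with $|c|=1$.

\subsection{Two lemmas}

The first lemma is a classical symmetry argument, compare \cite{Ley,BBF}.

\begin{lemma}\label{anti}
If $q>3$ and $u$ is odd with respect to a median, then $\nu(u)<k$.
\end{lemma}

\begin{proof}
Let $N_-$ be the number of odd eigenfunctions below $q$, that is, of pairs with $m>n$. Courant's theorem for the mixed problem on a half of $\cT$ gives $\nu(u)\le2(N_-+1)$. The pairs $(0,0)$ and $(1,1)$ also lie below $q$, so $k\ge2N_-+3$.
\end{proof}

\begin{lemma}\label{harn}
Suppose that $u$, as a polynomial in $(\re z,\im z)$, has degree $D$ and is irreducible over $\R$. Suppose that its part of degree $D$ has a simple real linear factor. Then $\nu(u)\le1+e/2+\binom{D-1}2$.
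\end{lemma}

\begin{proof}
The projective curve $\{u=0\}$ has a smooth real point at infinity, so it is irreducible over $\mathbb C$. The genus $g$ of its normalization satisfies
$$g\le\binom{D-1}2-\sum_p\binom{\ell_p}2\le\binom{D-1}2-\sum_p(\ell_p-1).$$
By Harnack's theorem \cite{Har}, the real locus of the normalization consists of at most $g+1$ circles. The closed immersed nodal curves in $\cT$ are the images of distinct circles, and a further circle passes through the point at infinity. Hence $c\le g$, and \eqref{euler} applies.
\end{proof}

For the pairs $(2,1)$, $(3,1)$, $(3,2)$, we choose $\tau$ with $c\tau^{m-n}=-i$, and write
$$z=\tau w,\qquad w=x+iy=re^{i\phi},\qquad \tau^3=\zeta=\zeta_1+i\zeta_2 .$$
By \eqref{poly}, the eigenfunction $u$ is, respectively,
\begin{align}
&y(r^2-1)+2\im(\zeta w^2),\label{u21}\\
&2xy(r^2-1)+(3r^2-5)\im(\zeta w),\label{u31}\\
&y(r^4+6r^2-7)-2\im(\zeta w^4)+3(r^2-1)\im(\zeta w^2).\label{u32}
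\end{align}
If $\zeta_2=0$, the line $y=0$ corresponds to a median and $u$ is odd in $y$. By Lemma~\ref{anti}, we may therefore assume that $u$ is not odd with respect to any median. Then $\zeta_2\neq0$ for every admissible choice of $\tau$, for $u$ and for $-u$.

\subsection{The eigenvalue $\lambda_7$}\label{S7}

Changing $(\tau,u)$ into $(-\tau,-u)$ if necessary, we write $\zeta=e^{i\psi}$ with $0<\psi<\pi$. By \eqref{u21},
$$u/r^2=(r-1/r)\sin\phi+2\sin(2\phi+\psi).$$
There is no zero with $r>0$ and $\phi\in\{0,\pi\}$. Every other ray carries exactly one zero, given by
$$r-\frac1r=-\frac{2\sin(2\phi+\psi)}{\sin\phi}.$$
This zero is regular, and so is the origin. The range $\pi<\phi<2\pi$ gives an unbounded arc. The range $0<\phi<\pi$ gives an oval through the origin.

The oval is not contained in the deltoid region. Indeed, $-\sin(2\phi+\psi)\ge1/\sqrt3$ on a subinterval of $(0,\pi)$ of length greater than $\pi/4$. There $r-1/r\ge2/\sqrt3$, that is, $r\ge\sqrt3$. On the other hand $d(2\pi/9)=\sqrt3\,e^{-i\pi/18}$. So by \eqref{delt}, the part of the region where $r\ge\sqrt3$ lies in three disjoint closed sectors of opening $\pi/9$.

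Thus \emph{the nodal set in $\cT$ has no singular point and no closed curve}. As $e\le10$, inequality \eqref{euler} gives $\nu(u)\le6<7$.

\subsection{The eigenvalue $\lambda_{11}$}\label{S11}

We have $E_{2,2}(p)=E_{1,1}(2p)$. The nodal pattern of $E_{1,1}$ is repeated in the four triangles determined by the mid-points of the sides. There is one positive domain around each of their six vertices, and one negative domain. Hence $\nu=7<11$.

\subsection{The eigenvalue $\lambda_{12}$}

We show that \eqref{u31} is irreducible. Its part of degree $4$ is $2xyr^2$.

Suppose that it has a linear factor. Changing $(\tau,u)$ into $(i\tau,-u)$ if necessary, this factor is $y-y_0$. On the line $y=y_0$, the part of $u$ which is odd in $x$ is
$$x\big[(2y_0+3\zeta_2)r^2-(2y_0+5\zeta_2)\big].$$
It vanishes identically only if $\zeta_2=0$, which is excluded.

The only other possibility is a product of two conics, one of which is $(w-w_0)(\bar w-\bar w_0)-\varrho$. As a polynomial in $w$, $u$ has degree $3$, with leading coefficient $\bar w/2i$. Hence $w_0=0$. Reducing \eqref{u31} modulo $r^2-\varrho$, we get both $\varrho=1$ and $3\varrho=5$, a contradiction.

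As $e\le14$, Lemma~\ref{harn} gives $\nu(u)\le1+7+3=11<12$.

\subsection{The eigenvalue $\lambda_{16}$}

We show that \eqref{u32} is irreducible. Its part of degree $5$ is $yr^4$. If it is reducible, it has a factor $y-y_0$, or a factor $(w-w_0)(\bar w-\bar w_0)-\varrho$. The latter is impossible: as a polynomial in $w$, $u$ has degree $4$ and a constant leading coefficient. On the line $y=y_0$, the coefficients of $x^4$, $x^3$, $x^2$ in $u$ are
$$y_0+\zeta_2,\qquad -2\zeta_1y_0,\qquad 2y_0^3+6y_0+12\zeta_2y_0^2-3\zeta_2 .$$
If the first two vanish, then $y_0=-\zeta_2\ne0$ and $\zeta_1=0$, so $y_0=\pm1$. The third one is then $9y_0-10y_0^3\neq0$.

As $e\le16$, Lemma~\ref{harn} gives $\nu(u)\le1+8+6=15<16$.

\subsection{The eigenvalue $\lambda_{18}$}

Let $\rho$ be a rotation of order $3$ of $\cT$. It multiplies $E_{m,n}$ by $\omega^{m-n}$, where $\omega$ is a primitive cube root of unity. In particular $u=\re(cE_{4,1})$ is $\rho$-invariant. Let $\mathcal E$ be the $17$-dimensional span of the lower eigenfunctions. Exactly five of the $E_{m,n}$ in $\mathcal E$ are invariant, namely $E_{0,0}$, $E_{1,1}$, $E_{2,2}$, $E_{3,0}$, $E_{0,3}$. So the trace of $\rho$ on $\mathcal E$ is $5-6=-1$.

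Suppose that $\nu(u)=18$, and let $\mathcal V$ be the span of the restrictions of $u$ to its nodal domains. An element of $\mathcal V$ orthogonal to $\mathcal E$ is an eigenfunction, hence a multiple of $u$ by analyticity. The orthogonal projection therefore induces a $\rho$-equivariant isomorphism $\mathcal V/\R u\to\mathcal E$. So the trace of $\rho$ on $\mathcal V$ is $0$.

This trace is the number of $\rho$-invariant nodal domains. Hence no nodal domain contains $F_C$, and $u(F_C)=0$. Since $E_{4,1}=p_4\bar z-p_3$ equals $-3$ at $F_C$, we find $u=\pm\im E_{4,1}$. This contradicts Lemma~\ref{anti}.

Together with Lemma~\ref{red}, this proves Theorem~\ref{TN}. \hfill$\square$

\section{The hemiequilateral triangle}\label{SH}

The function $C_{1,1}$ has three nodal domains in $\cH$, so $\lambda_3$ is Courant-sharp. We must exclude all $q>3$. Here the degrees of \eqref{side} and \eqref{med} give too weak a bound on $Z$.

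\subsection{Zeros on the boundary}

Equip the plane $\Pi=\{\beta\in\R^3\mid\beta_1+\beta_2+\beta_3=0\}$ with the norm $|\beta|^2=\frac12\sum\beta_l^2$. The lattice $\Lambda=\Pi\cap\Z^3$ has minimal norm $1$ and covolume $\sqrt3/2$. Put
$$G(\beta)=\sum_l\cos2\pi\beta_l=4\prod_l\cos\pi\beta_l-1 .$$

\begin{lemma}\label{LG}
\begin{enumerate}
\item We have $\{G\ge0\}=K+\Lambda$, where $K$ is convex and contained in $\{|\beta|\le\frac13\}$.
\item Let $v=\delta v_0$, with $\delta$ a positive integer and $v_0\in\Lambda$ primitive. The function $\sum_l\cos v_lt$ has at most
$$\delta\Big(2\Big\lfloor\frac{2|v_0|}{3\sqrt3}\Big\rfloor+1\Big)$$
zeros in $[0,\pi]$, counted with multiplicity.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Voronoi cell of $\Lambda$ is $\{|\beta_l-\beta_{l'}|\le1\}$. In this cell, if one coordinate has modulus at least $\frac12$, then its modulus is at most $\frac23$, and the other two have modulus at most $\frac12$. Hence $G\le-1$ there. On the hexagon $\{\max|\beta_l|<\frac12\}$, the function $\log(G+1)$ has a negative definite Hessian and is maximal at $0$. So the part $K$ of $\{G\ge0\}$ in the cell is convex.

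The power sums $\sigma_k=\sum\beta_l^k$ satisfy $\sigma_k=|\beta|^2\sigma_{k-2}+\beta_1\beta_2\beta_3\,\sigma_{k-3}$. Changing $\beta$ into $-\beta$, we may assume $\beta_1\beta_2\beta_3\ge0$. Then all $\sigma_k$ are nonnegative, and $\sigma_{2k}\ge2|\beta|^{2k}$. The Taylor coefficients of $-\log\cos$ are nonnegative. It follows that $\prod\cos\pi\beta_l\le\cos^2\pi|\beta|=\frac14$ on the circle $|\beta|=\frac13$, which lies in the hexagon. By strict concavity, $K$ lies in the closed disc bounded by this circle.

(2) The set $\R v_0+\Lambda$ consists of parallel lines with spacing $\sqrt3/(2|v_0|)$, one of them through $0$. At most $2\lfloor2|v_0|/(3\sqrt3)\rfloor+1$ of them meet $K$. By concavity, each carries at most two zeros of $G$ in $K$, with multiplicity. This bounds the number of zeros of $G(tv_0/2\pi)$ in a period. This function is even, and it equals $3$ at $t=0$ and $-1$ at $t=\pi$. So half of its zeros lie in $(0,\pi)$. Replacing $t$ by $\delta t$ gives the result.
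\end{proof}

By \eqref{side} and \eqref{med}, the boundary zeros of $C_{m,n}$ are bounded by applying the lemma to the vectors
$$(m,\,n,\,-m-n)\quad\text{and}\quad(2m+n,\,-m-2n,\,n-m),$$
whose norms are $\sqrt q$ and $\sqrt{3q}$. This gives the values of $Z$ for the simple eigenvalues of $\cH$ in Table~\ref{tab}. For $q=1$, $q=3$ and the pair $(5,3)$, it gives $2$, $4$ and $14$. Moreover,
\begin{equation}\label{264}
Z\le2.64\sqrt q\qquad\text{for every }C_{m,n}\text{ with }q>0 .
\end{equation}
Indeed, the bound of the lemma is homogeneous, so we may assume $m,n$ coprime. The two values of $\delta$ are then $1$, and $1$ or $3$. So $Z\le2.104\sqrt q+4$, which suffices for $q\ge57$. For $q<57$, one uses the values just listed.

\begin{lemma}\label{ring}
Let $u$ be an eigenfunction of $\cH$ which is a combination of the $C_{m,n}$ with nonnegative coefficients, and let $q\ge3$. Then $\nu(u)\le\gamma q/2+Z/2+1-0.2528$.
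\end{lemma}

\begin{proof}
The six frequencies of $E_{m,n}$ form two orbits under the rotation by $2\pi/3$. So $C_{m,n}$ is the sum of two functions $G(Lp)$, where $L:\R^2\to\Pi$ is a similarity of ratio $\sqrt{q/3}$. By Lemma~\ref{LG}(1), $u<0$ on the annulus $\frac13<\sqrt{q/3}\,|p|<\frac23$, whereas $u(O)>0$. The intersection of this annulus with $\cH$ is a sector of area $\pi/(12q)$. It lies in a nodal domain $\Omega_0$ as in Lemma~\ref{area}, and $a(\Omega_0)\ge4\pi^2/(27j^2)>0.2528$.
\end{proof}

\subsection{Reduction to five eigenvalues}

By Lemmas~\ref{count} and \ref{area}, a Courant-sharp eigenvalue satisfies
$$0.0932\,q+0.5386\sqrt q-0.094\le Z/2 .$$
The degrees of \eqref{side} and \eqref{med} give $Z\le(2+2/\sqrt3)\sqrt q$, hence $q<127$. The only multiple eigenvalues in this range are $49$ and $91$. For a simple eigenvalue, \eqref{264} gives $q<73$, and Table~\ref{tab} leaves only $q=7,12,21$.

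\subsection{The simple eigenvalues}

\emph{$q=7$, $k=5$.} By Subsection~\ref{S7}, the nodal set of $C_{2,1}$ has no singular point and no closed curve. By Lemma~\ref{LG}, $e\le6$. Hence $\nu\le4$.

\emph{$q=12$, $k=7$.} The seven domains of Subsection~\ref{S11} form five orbits under the reflection in the median. Hence $\nu=5$.

\emph{$q=21$, $k=11$.} The function $C_{4,1}$ is even with respect to all three medians. They cut $\cH$ into a chain of three triangles, similar to $\cH$ with ratio $1/\sqrt3$. On each of them, $C_{4,1}$ is a Neumann eigenfunction with normalized eigenvalue $7$, so it has at most four nodal domains. At least two domains merge across each of the two cuts. Hence $\nu\le10$.

\subsection{The double eigenvalues}

Write the restrictions \eqref{side} and \eqref{med} of $u$ as polynomials $P$ and $Q$ in $X=2\cos t\in[-2,2]$.

\emph{$q=91$, $k=35$.} Let $u=\mu C_{9,1}+\mu'C_{6,5}$, with $\mu+\mu'\ge0$. The degrees of $P$ and $Q$ are at most $19$ and $11$, the top coefficients are $\mu$ and $\mu'$, and $P(2)=Q(2)=6(\mu+\mu')$. Also $\gamma q/2<19.03$. If $\mu,\mu'\ge0$, Lemma~\ref{ring} with $Z\le30$ gives $\nu<35$. Otherwise, either one of the polynomials has a root greater than $2$, or both vanish at $2$. In both cases $Z\le29$, and \eqref{FK} gives $\nu<35$.

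\medskip
\emph{$q=49$, $k=21$.} Let $u=\mu C_{7,0}+\mu'C_{5,3}$. We have $\gamma q/2<10.2455$. So \eqref{FK} gives $\nu<21$ as soon as $Z\le19$. This covers the case $\mu\mu'=0$, where $Z\le14$.

Assume $\mu\mu'\ne0$, so that $P$ and $Q$ have degrees $14$ and $8$. If $\mu+\mu'=0$, then $u(O)=0$. By dihedral symmetry, $u$ vanishes to order at least $6$ at $O$. So $2$ is at least a triple root of $P$ and of $Q$, and $Z\le18$.

We may now assume $\mu+\mu'=1$. Both polynomials equal $6$ at $X=2$ and $-2$ at $X=-2$. Each has an odd number of roots in $(-2,2)$, so $Z\le13+7=20$. If $0<\mu<1$, Lemma~\ref{ring} gives
$$\nu\le10.2455+11-0.2528<21 .$$

It remains to treat $\mu<0$ and $\mu>1$. We show that $P$ then has non-real roots, so that $Z\le11+7=18$. We have
$$P=2\mu(\cos14t+2\cos7t)+2(1-\mu)(\cos13t+\cos11t+\cos2t).$$
Suppose that all its roots $X_l$ are real. If $P(X_0)\ne0$, put $s_k=\sum_l(X_l-X_0)^{-k}$. Then
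$$\log\frac{P(X_0+\xi)}{P(X_0)}=-\sum_{k\ge1}\frac{s_k}k\,\xi^k,\qquad s_3^2\le s_2s_4\le s_2^3 .$$

At $X_0=-1$, the Chebyshev recurrence gives
$$P(-1+\xi)=-3+49\xi^2+(162\mu-64)\xi^3-(164+81\mu)\xi^4+O(\xi^5).$$
So $s_2=98/3$, $s_3=162\mu-64$ and $s_4=(2834-972\mu)/9$. Therefore
$$27(162\mu-64)^2\le98(2834-972\mu).$$
The solutions of this inequality form an interval. It contains $0$, but neither $1$ nor $-\frac12$. So only the range $-\frac12<\mu<0$ is left.

At $X_0=0$,
$$P(\xi)=-2+(2-16\mu)\xi+(1+48\mu)\xi^2+(64\mu-36)\xi^3+O(\xi^4).$$
In the remaining range, $s_1=1-8\mu>0$ and $s_2=64\mu^2+32\mu+2\le2$. Hence
$$s_3=\tfrac12s_1(3s_2-s_1^2)+96\mu-54\le\tfrac12s_1(6-s_1^2)-54<-51 .$$
This contradicts $s_3^2\le s_2^3\le8$, and proves Theorem~\ref{TH}. \hfill$\square$

\section{The Robin condition}\label{SR}

Let $Q_h(f)=\int_\cT|\nabla f|^2+h\int_{\partial\cT}f^2$ on $H^1(\cT)$, and let $Q_\infty$ be the Dirichlet form on $H^1_0(\cT)$. Recall that $\lambda_k(h)$ is continuous and nondecreasing on $(-\infty,+\infty]$. If $\varphi$ is the restriction of an eigenfunction to a nodal domain, extended by zero, then $Q_h(\varphi)=\lambda\|\varphi\|^2$.

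\subsection{No new Courant-sharp index near $h=0$ or $h=\infty$}

The next two lemmas use known arguments: the cut-off method of \cite{Len}, and the relation between Courant-sharpness and minimal partitions \cite{HHOT}.

\begin{lemma}\label{unif}
The union of the sets $\cC(h)$, $-1\le h\le\infty$, is finite.
\end{lemma}

\begin{proof}
Let $k\in\cC(h)$, and let $\varphi$ be as above. Fix $\varepsilon>0$. By the trace inequality,
$$\|\nabla\varphi\|^2\le\big((1+\varepsilon)\lambda_k(\infty)+C_\varepsilon\big)\|\varphi\|^2,$$
with $C_\varepsilon$ independent of $h$ and $k$. Let $W_a$ be the group generated by the reflections in the sides, and $\tilde\varphi$ the $W_a$-invariant extension of $\varphi$. Choose a smooth function $\chi$, supported in the $\varepsilon$-neighbourhood $\cT_\varepsilon$ of $\cT$, such that $\sum_{g\in W_a}(\chi\circ g)^2=1$. Then $\|\chi\tilde\varphi\|=\|\varphi\|$, and $\|\nabla(\chi\tilde\varphi)\|^2\le\|\nabla\varphi\|^2+C'_\varepsilon\|\varphi\|^2$.

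The $k$ functions $\chi\tilde\varphi$ are nonzero on disjoint subsets of $\cT_\varepsilon$. The Faber--Krahn inequality gives
$$k\pi j^2\le|\cT_\varepsilon|\big((1+\varepsilon)\lambda_k(\infty)+C_\varepsilon+C'_\varepsilon\big).$$
By Weyl's law, $\lambda_k(\infty)\sim4\pi k/|\cT|$. Since $j^2>4$, a small $\varepsilon$ yields a bound on $k$.
\end{proof}

\begin{lemma}\label{closed}
For each $k$, the set $\{h\mid k\in\cC(h)\}$ is closed in $(-\infty,+\infty]$.
\end{lemma}

\begin{proof}
Let $h_i\to h$, with $k\in\cC(h_i)$. The $k$ normalized nodal restrictions are bounded in $H^1$. Along a subsequence, they converge weakly in $H^1$, and strongly in $L^2(\cT)$ and $L^2(\partial\cT)$. The limits $\varphi_1,\dots,\varphi_k$ have norm $1$, and their pairwise products vanish. They lie in the domain of $Q_h$, and $Q_h(\varphi_l)\le\lambda_k(h)$.

Some nontrivial combination $v=\sum c_l\varphi_l$ is orthogonal to the first $k-1$ eigenfunctions. It is then an eigenfunction for $\lambda_k(h)$. As $v\ne0$ almost everywhere, no $c_l$ vanishes. On a nodal domain of $v$, the function $c_l\varphi_l/v$ is locally in $H^1$ and takes only the values $0$ and $1$. So it is constant there. Hence $v$ has at least $k$ nodal domains.
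\end{proof}

By these lemmas, the set of $h\in[-1,\infty]$ such that $\cC(h)\not\subset\{1,2,4\}$ is closed. It contains neither $0$, by Theorem~\ref{TN}, nor $\infty$, by \cite{BH}. To prove Theorem~\ref{TR}(1), it remains to show that $4\in\cC(h)$ near these two values.

\subsection{The eigenvalue $\lambda_4$}

The explicit eigenfunctions below are of the form found by McCartin \cite{McC}. From now on, $r=1/(2\sqrt3)$ is the inradius of $\cT$. Let $(s_0,y_0)=(s,y)$ be orthonormal coordinates centred at $F_C$, in which one side is $\{y=r,\ |s|\le\frac12\}$. Put
$$y_{\pm1}=-\tfrac12y\pm\tfrac{\sqrt3}2s,\qquad s_{\pm1}=-\tfrac12s\mp\tfrac{\sqrt3}2y .$$
The sides lie on the lines $y_l=r$, for $l\in\{-1,0,1\}$.

For $h>0$, or $h$ near $0$, let $\sigma>0$ solve
$$\tfrac32\sigma r=\pi+\delta_1+\delta_2,\qquad\delta_1=\arctan(h/\sigma),\quad\delta_2=\arctan(2h/\sigma).$$
The root is unique for $h>0$, and is given by the implicit function theorem near $h=0$. With $\vartheta=\sigma r-\delta_1$, set
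$$u=\sum_l\cos(\sigma y_l-\vartheta)=\cos(\sigma y-\vartheta)+2\cos\big(\tfrac12\sigma y+\vartheta\big)\cos\big(\tfrac{\sqrt3}2\sigma s\big).$$
Both terms satisfy the Robin condition on $y=r$. By rotation invariance, $u$ is an eigenfunction, with eigenvalue $\sigma^2$. This tends to $16\pi^2/3=\lambda_4(0)$ as $h\to0$, and to $64\pi^2/3=\lambda_4(\infty)$ as $h\to\infty$. Both limits are simple eigenvalues. So $\sigma^2=\lambda_4(h)$ for $h$ near $0$ or $\infty$.

On each side, $u=\cos\delta_1-2\cos\delta_2\cos(\frac{\sqrt3}2\sigma s)$. Since $2\cos\delta_2>\cos\delta_1>0$, this is negative at $s=0$. It is positive at $s=\pm\pi/(\sqrt3\sigma)$, and these points lie on the side. So $u$ takes alternating signs at six points of $\partial\cT$. If the three negative points belong to $1$, $2$ or $3$ nodal domains, then by planarity the positive ones belong to at least $3$, $2$ or $1$. Hence $\nu(u)\ge4$, which proves Theorem~\ref{TR}(1). \hfill$\square$

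\subsection{The eigenvalue $\lambda_5$ for negative $h$}

Let $h=-\alpha$, with $\alpha\to+\infty$. We use the following consequence of McCartin's work, stated in \cite[\S1.2 and \S6.1]{KOP}. For $k\le3$, $\lambda_k=-4\alpha^2+o(1)$. For fixed $n\ge1$, $\lambda_{3+n}+\alpha^2$ tends to the $n$-th eigenvalue of a circle of length $3$. These limits begin with $0$, $\frac{4\pi^2}9$, $\frac{4\pi^2}9$, $\frac{16\pi^2}9$.

For real $\kappa$ and $b$, put $\omega=e^{2i\pi/3}$, $\eta=\frac12(\kappa+i\sqrt3\,b)$, $R=\frac{\kappa-\alpha}{\kappa+\alpha}$, and
$$\Psi=\sum_l\omega^le^{ibs_l}\big(e^{\kappa(y_l-r)}+Re^{-\kappa(y_l-r)}\big).$$
Then $-\Delta\Psi=(b^2-\kappa^2)\Psi$, and the rotations of $\cT$ multiply $\Psi$ by powers of $\omega$. The term $l=0$ satisfies the Robin condition on $y=r$. The other two terms add up to
$$e^{-ibs/2}\big(e^{\sqrt3\kappa s/2}F(y)+e^{-\sqrt3\kappa s/2}\overline{F(y)}\big),\qquad F(y)=\omega e^{-\kappa r-\eta y}+\bar\omega Re^{\kappa r+\eta y}.$$
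So $\Psi$ is an eigenfunction if $F'(r)=\alpha F(r)$. This holds if
$$\kappa-\alpha=(\kappa+\alpha)e^{-3\kappa r}\Big|\frac{\alpha+\eta}{\alpha-\eta}\Big|,\qquad b=\frac{2\pi}3+2\arg\frac{\alpha+\eta}{\alpha-\eta}.$$
On the square $|\kappa-\alpha|\le1$, $|b-\frac{2\pi}3|\le1$, the ratio $\frac{\alpha+\eta}{\alpha-\eta}$ tends uniformly to $3$. For large $\alpha$, Brouwer's theorem gives a solution, and it satisfies
$$\kappa-\alpha=O(\alpha e^{-3\alpha r}),\qquad b\to\tfrac{2\pi}3,\qquad Re^{3\kappa r}\to3 .$$
The values of $\Psi$ at the mid-points of the sides tend to $1,\omega,\bar\omega$. So $\re\Psi$ and $\im\Psi$ are independent. Their eigenvalue is $-\alpha^2+\frac{4\pi^2}9+o(1)$, and must therefore be $\lambda_5=\lambda_6$.

Near the vertex $y_0=y_1=r$, use the coordinates $D_l=\kappa(r-y_l)$, $l=0,1$. Since $y_{-1}=-y_0-y_1$, we find that, locally uniformly,
$$\Psi\longrightarrow e^{i\pi/3}\big(e^{-D_0}+e^{-D_1}-3e^{-D_0-D_1}\big).$$
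The expression in parentheses is negative at the vertex, and positive on the segment $D_0+D_1=2$. At the other two vertices, $e^{i\pi/3}$ is replaced by $-1$ and $e^{-i\pi/3}$. These three numbers have nonzero real parts. So each vertex lies in a nodal domain of $\re\Psi$ of diameter $O(1/\alpha)$. The mid-points of the sides provide two more domains, of opposite signs. Hence $\nu(\re\Psi)\ge5$, which proves Theorem~\ref{TR}(2). \hfill$\square$

\section{Epilogue}\label{SE}

The Courant-sharp indices of the three triangular alcoves are now as follows.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Triangle&Dirichlet&Neumann\\\hline
equilateral&$1,2,4$ \ \cite{BH}&$1,2,4$ \ (Theorem~\ref{TN})\\
hemiequilateral&$1,2$ \ \cite{BH}&$1,2,3$ \ (Theorem~\ref{TH})\\
right-angled isosceles&$1,2$ \ \cite{BH}&$1,2,3,4,6$ \ \cite{BBF}\\\hline
\end{tabular}
\end{center}

We expect that $\cC(h)=\{1,2,4\}$ for every $h\ge0$, but we have not proved it. The constants in Theorem~\ref{TR} are not explicit. A compact interval of positive parameters remains open, and on it only finitely many indices can occur, by Lemma~\ref{unif}. For these parameters the eigenfunctions are no longer polynomials in $z$ and $\bar z$, so Harnack's theorem does not apply.

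\end{document}
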